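\documentclass[a4paper]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\setlist[enumerate]{label=\upshape(\alph*)}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\cZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fam}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\co}{\mathrm{c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
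\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[On the existence of asymptotic categories]{On the existence of asymptotic categories for the complex reflection groups $G(M,M,N)$ and $G(M,1,N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lacabanne, Tubbenhauer and Vaz attached a semisimple asymptotic category to one family of unipotent characters of $G(M,M,N)$. We determine all families of $G(M,M,N)$ and $G(M,1,N)$ that have such a category, and construct one whenever it exists.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A two-sided cell of a Weyl group carries a multifusion category, Lusztig's \emph{asymptotic category} \cite{Lu2}. Its Drinfeld center produces the Fourier matrix of the corresponding family of unipotent characters, and its Grothendieck ring produces the principal series of that family \cite{Lu1,BFO}. Malle \cite{Ma} defined families, Fourier matrices and principal series for the groups $G(M,M,N)$ and $G(M,1,N)$, where there is no reductive group to start from. One would like to know whether the asymptotic categories survive as well.

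Lacabanne--Tubbenhauer--Vaz \cite{LTV} showed that they do for one family of $G(M,M,N)$, where $M>N$. Here we settle the question for every family of both series.

\subsection{From one family to all families}

A family $\fam$ is given by a multiset of integers. Its \emph{type} $(n_1,\dots,n_r)$ lists the multiplicities that lie strictly between $0$ and $M$, in increasing order of the integers. For $G(M,1,N)$ we append one more term, equal to $M-1$. The family in \cite{LTV} has type $(M-N,N)$, and the main results about it in \cite[Section 4]{LTV} are these.
\begin{enumerate}[label=(\Alph*)]
\item A multifusion category built from the Verlinde category of $\mathfrak{sl}_N$ has a Drinfeld center whose simple objects, $S$-matrix and twist match the unipotent characters in $\fam$, the pre-Fourier matrix and the Frobenius eigenvalues.
\item A Morita equivalent category has Grothendieck algebra $\bigoplus_V\Mat_{\dim V}(\C)$, where $V$ runs over the principal series of $\fam$.
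\end{enumerate}

Definition~\ref{D:main} turns these properties into axioms. An \emph{asymptotic category} for $\fam$ is a pivotal multifusion category with property (A) such that the simple modules of its Grothendieck algebra belong to the principal series. It is \emph{full} if the whole principal series occurs, with the correct dimensions, as in (B). Malle's fusion rules can have negative structure constants, so we also consider the more general \emph{asymptotic supercategories}.

Call $\fam$ \emph{self-dual} if each number $n$ occurs in its type as often as $M-n$.

\begin{Theorem}\label{T:main}
Let $\fam$ be a family of unipotent characters of $G(M,M,N)$ or $G(M,1,N)$, of nonempty type $(n_1,\dots,n_r)$.
\begin{enumerate}
\item $\fam$ has an asymptotic supercategory if and only if it is self-dual.
\item $\fam$ has an asymptotic category if and only if it is self-dual and, in case $M$ is even, all $n_i$ have the same parity.
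\item Let $M\geq3$. Then $\fam$ has a full asymptotic category if and only if $r=2$ or the type is $(1,M-1,1,M-1)$ or $(M-1,1,M-1,1)$. Allowing supercategories gives no further cases.
\end{enumerate}
\end{Theorem}

Thus (A) extends from $r=2$ to families with $r$ arbitrarily large, and to $G(M,1,N)$. The new categories are Verlinde categories of Levi subgroups of $\mathrm{PGL}_n$, with a pivotal structure that need not be spherical. For the converse we show that the modules attached to a diagonal block of any asymptotic supercategory are described by a cup diagram (Theorem~\ref{T:cup}). For asymptotic categories this also pins down the fusion rules of the block (Corollary~\ref{C:fusion}).

In particular, the hope that every family has a semisimple asymptotic category fails as soon as one leaves the Coxeter groups.

\begin{Corollary}
All families of $G(M,M,N)$ have an asymptotic supercategory if and only if $M=2$ or $N\leq2$. For $M\geq3$, the nontrivial family of the cyclic group $G(M,1,1)$ has none.
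\end{Corollary}

\begin{proof}
If $M=2$ or $N\leq2$, every type is self-dual. For $M,N\geq3$ the family of the reflection representation has type $(M-2,1,1)$, and the cyclic family has type $(M-1,2,M-1)$. Neither is self-dual.
\end{proof}

\subsection{Related works}

The dihedral case of (A) is due to Rogel--Thiel \cite{RT}. Our construction specializes to that of \cite{LTV} for $r=2$, and we follow that paper in computing the center by de-equivariantization.

Cuntz \cite{Cu} rewrote Malle's matrices in terms of exterior powers of the character table of $\Z/M\Z$. Lacabanne \cite{La2} used this and quantum $\mathfrak{gl}_n$ to realize the modular datum of every family of $G(M,1,N)$ by a braided category. We take the use of fermions and of nonspherical pivotal structures from \cite{La1,La2}, and the category $\B$ of Lemma~\ref{L:Levi} is a variant of the categories constructed there. The present question is different: we ask that the braided category be a Drinfeld center, compatibly with the principal series.

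For the cyclic group, Bonnaf\'e--Rouquier \cite{BR} constructed a triangulated asymptotic cell category. The corollary above shows that it has no semisimple replacement in our sense.

\subsection{Remarks on the scope}

\begin{Remark}
For degenerate symbols we compare $S$-matrices with the pre-Fourier matrix through a sum rule, as in \cite{LTV}, and we do not compute the individual entries between two degenerate symbols. The nonexistence results hold for every way of filling in these entries. They also make no assumption on which character labels the unit object.
\end{Remark}

\begin{Remark}
We do not classify the Fourier matrices that merely come from some Drinfeld center. Without the condition on the principal series, Theorem~\ref{T:main} is false, see Example~\ref{E:Golay}.
\end{Remark}

\subsection{Notation and conventions}

Throughout, $M\geq2$.
\begin{center}
\begin{tabular}{ll}
\toprule
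Symbol & Meaning\\
\midrule
$\eta^t$, $\zeta^t$ & $\exp(\pi it/M)$ and $\exp(2\pi it/M)$, for rational $t$\\
$J^\co$ & the complement of $J\subset\Z/M\Z$\\
$\Sigma J$, $\Sigma f$, $\Sigma x$ & the sum of all entries of a set, a symbol or a vector\\
$K(\A)$ & the complexified Grothendieck ring of $\A$\\
$F\colon\cZ(\A)\to\A$ & the Drinfeld center and its forgetful functor\\
$S_{X,Y}$, $\theta_X$ & the trace of the double braiding, and the twist\\
$\chi_Y$ & the character $X\mapsto S_{X,Y}/\dim Y$, for $Y$ simple\\
\bottomrule
\end{tabular}
\end{center}
Categories are $\C$-linear, and our terminology is that of \cite{EGNO}. Traces and dimensions are right pivotal traces, and $\theta_X$ is the right partial trace of the braiding of $X$ with itself. A \emph{fermion} is an invertible object $\Pi$ with $\Pi\otimes\Pi\cong\one$, $\dim\Pi=-1$ and $\theta_\Pi=1$. Two longer proofs are deferred to Section~\ref{S:app}.

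\section{Symbols and centers}

\subsection{Families of unipotent characters}

We recall the definitions of \cite{Ma}, written as in \cite{Cu}. Let $\cS=(\zeta^{uu'})_{0\leq u,u'<M}$. For subsets $J,J'\subset\Z/M\Z=\{0,\dots,M-1\}$ of equal size, let $D(J,J')$ be the corresponding minor of $\cS$. Since $M^{-1/2}\cS$ is unitary, the rows of the matrix of minors of a given size are orthogonal and of equal length. Jacobi's identity for complementary minors reads
\begin{equation}\label{Eq:Jacobi}
D(J^\co,J'^\co)=(-1)^{\Sigma J+\Sigma J'}M^{-|J|}\det(\cS)\,\overline{D(J,J')}.
\end{equation}

A family $\fam$ of $G(M,M,N)$ is given by a multiset of $LM$ nonnegative integers with sum $N+M\binom L2$ and multiplicities at most $M$. Integers of multiplicity $M$ contribute only constants to what follows. Let $z_1<\dots<z_r$ be the other ones and $n_1,\dots,n_r$ their multiplicities, and write $\sum n_i=\ell M$. The case $r=0$ gives one-element families, for which a category of matrices of vector spaces does everything we ask. So we assume $r\geq2$.

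A \emph{symbol} is a tuple $f=(f_1,\dots,f_r)$ of subsets of $\Z/M\Z$ with $|f_i|=n_i$. In Malle's language, $f_i$ is the set of rows containing $z_i$. Let $\T$ be the set of all symbols and
\[
\Psi=\Big\{f\in\T\ \Big|\ \Sigma f\equiv\ell\tbinom M2\bmod M\Big\}.
\]
The group $\Z/M\Z$ acts on both sets by the \emph{shift} $f\mapsto f+1$. Let $s(f)$ be the order of the stabilizer of $f$, and call $f$ \emph{degenerate} if $s(f)>1$. The orbit of $f\in\Psi$ labels $s(f)$ elements of $\fam$, which we denote by $(f,s)$ with $1\leq s\leq s(f)$. Up to a scalar and to signs attached to the symbols, the pre-Fourier matrix is
\[
D(f,g)=\prod_iD(f_i,g_i).
\]
With $q(u)=u^2+Mu$, which is well defined modulo $2M$ for $u\in\Z/M\Z$, the Frobenius eigenvalue is
\[
\Frob(f)=\eta^{\sum_i\sum_{u\in f_i}q(u)-\ell\sum_{u\in\Z/M\Z}q(u)}.
\]

A symbol is \emph{principal} if each $u\in\Z/M\Z$ lies in exactly $\ell$ of the sets $f_i$. The pairs $(f,s)$ with $f$ principal form the principal series. They label irreducible characters of the group, of degree $\deg(f)/s(f)$. By the hook length formula in terms of $\beta$-numbers,
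\begin{equation}\label{Eq:deg}
\deg(f)=\gamma\prod_{i<j}z_{ij}^{\,|f_i\cap f_j|},\qquad z_{ij}=z_{ji}=|z_i-z_j|,
\end{equation}
where $\gamma>0$ depends only on $\fam$.

For $G(M,1,N)$ the multiplicities add up to $\ell M+1$. The set $\Psi$ is defined by the same congruence, each of its elements labels one character, and the Fourier matrix is again $D(f,g)$ up to a scalar and signs. A symbol is principal if $0$ occurs $\ell+1$ times and every other residue $\ell$ times. Now append the set $\{1,\dots,M-1\}$ to every symbol. This is a bijection onto the set of shift orbits for the type $(n_1,\dots,n_r,M-1)$, all of which are free. It preserves $D$ up to a scalar, the Frobenius eigenvalues and the principal series. Formula \eqref{Eq:deg} remains valid if we put $z_{ij}=1$ whenever $j$ is the appended index. We can therefore treat both groups at once, in the notation of $G(M,M,N)$. In both cases Ptolemy's identity holds:
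\begin{equation}\label{Eq:Ptolemy}
z_{ik}z_{jl}=z_{ij}z_{kl}+z_{il}z_{jk}\qquad(i<j<k<l).
\end{equation}

\begin{Definition}
A \emph{matching} is a fixed point free involution $\mu$ of $\{1,\dots,r\}$, that is, a cup diagram in which crossings are allowed. A symbol $f$ is \emph{$\mu$-paired} if $f_{\mu(i)}=f_i^\co$ for all $i$.
\end{Definition}

Paired symbols are principal. Since $M$ divides $\sum n_i$, a family is self-dual if and only if it has a paired symbol.

\subsection{The Grothendieck algebra and the center}

Let $\A$ be an indecomposable pivotal multifusion category, with unit $\one=\bigoplus_a\one_a$ and diagonal blocks $\A_{aa}$. Restriction gives equivalences $\cZ(\A)\cong\cZ(\A_{aa})$ \cite[Theorem 2.5.1]{KZ}. So $\cZ(\A)$ is a nondegenerate braided pivotal fusion category, and its $S$-matrix is invertible \cite[Section 2]{La1}.

For $Y\in\cZ(\A)$, with half-braiding $c_{Y,X}$, put $E_Y=\Hom(FY,\one)$. This is a $K(\A)$-module: the class of $X$ sends $u$ to the partial trace over $X$ of $(\mathrm{id}_X\otimes u)\circ c_{Y,X}$. For fusion categories the next lemma goes back to Ostrik \cite{Os} and Shimizu \cite{Sh}. We recall Shimizu's argument, which also covers the multifusion case.

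\begin{Lemma}\label{L:modules}
Let $Y$ run over the simple objects of $\cZ(\A)$, and let $Z\in\cZ(\A)$.
\begin{enumerate}
\item The nonzero $E_Y$ are the simple $K(\A)$-modules, each occurring once.
\item The class of $FZ$ acts on $E_Y$ by $\chi_Y(Z)$.
\item There are constants $t_Y>0$ such that $\dim\Hom(FZ,\one_a)=\sum_Yt_Y\dim\Hom(FY,\one_a)\,\chi_Y(Z)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\textit{Part (a).} Let $R$ be the right adjoint of $F$, so that $E_Y=\Hom(Y,R\one)$ and $FR\one=\bigoplus_XX\otimes X^*$, summed over the simple objects of $\A$. The action is natural in $Y$, so it comes from an algebra map $K(\A)\to\End(R\one)=\Hom(FR\one,\one)$. This map sends $[X]$ to the evaluation on the summand $X\otimes X^*$ \cite[Section 3]{Sh}. Hence it is an isomorphism.

\textit{Part (b).} The partial trace over $Z$ of $c_{Z,Y}\circ c_{Y,Z}$ is $\chi_Y(Z)\,\mathrm{id}_Y$. Compose with $u\in E_Y$, and note that $(u\otimes\mathrm{id})\circ c_{Z,Y}=\mathrm{id}\otimes u$ by naturality.

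\textit{Part (c).} The linear form $\tau([X])=\dim\Hom(X,\one)$ is a trace on $K(\A)$, and $\tau(xx^*)>0$ for $x\neq0$. So $\tau=\sum_Yt_Y\mathrm{tr}_{E_Y}$ with $t_Y>0$. Evaluate this at $[\one_a][FZ]$.
\end{proof}

\subsection{Asymptotic categories}

\begin{Definition}\label{D:main}
Let $\A$ be an indecomposable pivotal multifusion category, and let $\Pi\in\cZ(\A)$ be the unit or a fermion. Write $\cZ(\A,\Pi)$ for the centralizer of $\Pi$. We call $(\A,\Pi)$ an \emph{asymptotic supercategory} for $\fam$ if the simple objects of $\cZ(\A,\Pi)$, taken modulo tensoring with $\Pi$, have representatives $X_{f,s}$, indexed by $\fam$, with the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item There are a scalar $\kappa$ and signs $\sigma(f)$ such that $\sum_sS_{X_{f,s},X_{g,t}}=\kappa\,\sigma(f)\sigma(g)D(f,g)/s(g)$ for all $f,g\in\Psi$ and all $t$.
\item The twist of $X_{f,s}$ is $\Frob(f)$.
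\item If $E_Y\neq0$ for some $Y\in\{X_{f,s},\Pi\otimes X_{f,s}\}$, then $f$ is principal.
\end{enumerate}
It is \emph{full} if in addition:
\begin{enumerate}[label=(A\arabic*),start=4]
\item If $f$ is principal, then exactly one $Y\in\{X_{f,s},\Pi\otimes X_{f,s}\}$ has $E_Y\neq0$, and $\dim E_Y=\deg(f)/s(f)$.
\end{enumerate}
If $\Pi=\one$, we speak of an \emph{asymptotic category}.
\end{Definition}

Axioms (A1) and (A2) express property (A). By Lemma~\ref{L:modules}, a full asymptotic category has property (B), and (A3) says that the labels used in (A) and (B) agree. Axiom (A2) will play no role in the nonexistence proofs.

\section{Asymptotic categories from Levi subgroups}\label{S:construction}

Let $\fam$ be self-dual. Choose a matching $\mu$ with $n_i+n_{\mu(i)}=M$, and choose one index in each of its $\ell$ pairs. The order of the indices is irrelevant for (A1)--(A3), so we may suppose that the chosen ones are $1,\dots,\ell$. Put $n=n_1+\dots+n_\ell$.

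\subsection{De-equivariantization}

We use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item Let $G$ be a group of transparent invertible objects of dimension $1$ and twist $1$ in a braided pivotal fusion category. Its de-equivariantization is a braided pivotal fusion category, with a dominant braided pivotal functor $\Phi$ such that $\Hom(\Phi X,\Phi Y)=\bigoplus_{U\in G}\Hom(X,U\otimes Y)$ \cite{Br,Mu}, \cite[Section 8.23]{EGNO}.
\item Let $\B$ be a braided fusion category whose symmetric center is generated by $\Pi$, the unit or a fermion. Then $\B\boxtimes\B^{\mathrm{rev}}\to\cZ(\B,\Pi)$ is the de-equivariantization by $\Pi\boxtimes\Pi$ \cite[Section 4]{DNO}.
\item Let $\B$ be a faithfully $\Z/n\Z$-graded fusion category, and let $\cZ(\B)_0$ consist of the central objects with underlying object in $\B_0$. Then the restriction $\cZ(\B)_0\to\cZ(\B_0)$ is the de-equivariantization by the $n$ objects obtained by equipping $\one$ with a character of the grading as half-braiding \cite[Section 3]{GNN}.
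\end{enumerate}
Sphericality is not needed in (F1): the twist descends, and a twist determines a pivotal structure. If a simple object $X$ has a cyclic stabilizer of order $s$ in $G$, then $\End(\Phi X)$ is the group algebra of the stabilizer. So $\Phi X$ is a sum of $s$ nonisomorphic simple objects. They have equal dimensions, because the trace vanishes on the components with $U\neq\one$.

\subsection{The Verlinde category of a Levi subgroup}

Split $\Z^n$ into blocks of sizes $n_1,\dots,n_\ell$, and let $W=\mathfrak S_{n_1}\times\dots\times\mathfrak S_{n_\ell}$ act on it. Put
\[
(x,y)=x\cdot y-\frac{\Sigma x\,\Sigma y}{n},\qquad Q=\{x\mid\Sigma x=0\},\qquad\iota=(1,\dots,1),\qquad\Lambda=MQ+\Z\iota,
\]
and $\Delta(x,y)=\sum_{w\in W}\mathrm{sgn}(w)\zeta^{(x,wy)}$. Both $\Delta(x,y)$ and $\eta^{(x,x)}$ are unchanged when $x$ is translated by $\Lambda$. Call $x\in\Z^n$ \emph{regular} if the entries within each block are distinct modulo $M$. Choose any integers $h_1,\dots,h_\ell$, and let $\rho\in\Z^n$ have $k$th block $(h_k+n_k-1,\dots,h_k+1,h_k)$. Let $e_1=(1,0,\dots,0)$.

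\begin{Lemma}\label{L:Levi}
There is a braided pivotal fusion category $\B$ whose symmetric center is generated by an object $\Pi$, the unit or a fermion, and whose simple objects can be written as $L_x$, with $x$ regular, such that:
\begin{enumerate}
\item $L_\rho=\one$, and $L_x$, $L_y$ agree up to $\Pi$ exactly when $x$, $y$ are in the same $W\ltimes\Lambda$-orbit. Giving $L_x$ the degree $\Sigma x-\Sigma\rho$ defines a faithful $\Z/n\Z$-grading.
\item There are signs $\epsilon(x)$ with
\[
S_{L_x,L_y}=\epsilon(x)\epsilon(y)\frac{\Delta(x,y)}{\Delta(\rho,\rho)},\qquad\theta_{L_x}=\eta^{(x,x)-(\rho,\rho)}.
\]
For $L_x^*$ and $L_y^*$ in $\B^{\mathrm{rev}}$ one gets the complex conjugate values.
\item $L_{\rho+Me_1}$ is invertible, and $L_{\rho+Me_1}\otimes L_x\cong L_{x+Me_1}$.
\item If $n_1,\dots,n_\ell$ have the same parity, then $\Pi=\one$. If $\ell=1$, then $\B$ is the Verlinde category of $\mathfrak{sl}_n$ at level $M-n$.
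\end{enumerate}
\end{Lemma}

\begin{proof}
See Section~\ref{Pf:Levi}.
\end{proof}

\subsection{The center of the degree zero part}

\begin{Theorem}\label{T:construction}
The pair $(\B_0,\Pi)$ is an asymptotic supercategory for $\fam$. Its unit is labeled by the $\mu$-paired symbol with $f_k=\{h_k,\dots,h_k+n_k-1\}$ for $k\leq\ell$.
\end{Theorem}

\begin{proof}
\textit{The simple objects.} By (F2), the simple objects of $\cZ(\B,\Pi)$ are $Z_{x,y}=L_x\boxtimes L_y^*$. Up to $\Pi$ they are indexed by pairs of regular $W\ltimes\Lambda$-orbits. The underlying object of $Z_{x,y}$ is $L_x\otimes L_y^*$, which has degree zero if and only if $\Sigma x\equiv\Sigma y\bmod n$.

By the formula for the twist, the double braiding of $L_{\rho+Me_1}$ with $L_x$ is
\[
\zeta^{(x-\rho,Me_1)}=\exp\big(-2\pi i(\Sigma x-\Sigma\rho)/n\big).
\]
Hence $U=Z_{\rho+Me_1,\rho+Me_1}$ generates the group in (F3). Since $\dim U=1$, no power of $U$ can send $Z_{x,y}$ to $\Pi\otimes Z_{x,y}$ when $\Pi$ is a fermion. So stabilizers can be computed modulo $\Pi$.

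Let $\Omega$ be the set of pairs $(x,y)$ of regular vectors with $\Sigma x=\Sigma y$, each taken modulo $W\ltimes MQ$. Let $\alpha$ and $\alpha'$ be the translations of $\Omega$ by $(\iota,\iota)$ and by $(Me_1,Me_1)$. They commute, they satisfy $\alpha^M=\alpha'^{\,n}$, and each generates a free action of $\Z$ because it changes $\Sigma x$. The quotient $\Omega/\alpha$ indexes the $Z_{x,y}$ of degree zero up to $\Pi$, and $\alpha'$ acts on it as $U\otimes-$.

To $(x,y)\in\Omega$ attach the symbol $f$ for which $f_k$ is the $k$th block of $x$ modulo $M$, and $f_{\mu(k)}$ is the complement of the $k$th block of $y$ modulo $M$. Then $\Sigma f\equiv\Sigma x+\ell\binom M2-\Sigma y$. A vector is determined modulo $MQ$ by its sum and its residues modulo $M$. Thus $\Omega/\alpha'=\Psi$, and $\alpha$ acts on it by the shift.

So the $\Z/n\Z$-orbits on $\Omega/\alpha$ are in bijection with the $\Z/M\Z$-orbits on $\Psi$. Corresponding stabilizers are isomorphic, since both are isomorphic to the stabilizer of a point of $\Omega$ in the abelian group $\langle\alpha,\alpha'\mid\alpha^M=\alpha'^{\,n}\rangle$. By (F1) and (F3), $\Phi Z_{x,y}$ splits into $s(f)$ simple objects $X_{f,s}$ of equal dimension. Choosing one pair $(x,y)$ per orbit, we get representatives for the simple objects of $\cZ(\B_0,\Pi)$ modulo $\Pi$. The unit comes from $(\rho,\rho)$.

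\textit{Axiom (A1).} Let $(x,y)$ and $(x',y')$ give $f$ and $g$. Then $\Delta(x,x')$ is $\zeta^{-\Sigma x\Sigma x'/n}\prod_{k\leq\ell}D(f_k,g_k)$, up to signs depending on $x$ and on $x'$ separately. The first factor cancels in $\Delta(x,x')\overline{\Delta(y,y')}$. By \eqref{Eq:Jacobi}, we get $S_{Z_{x,y},Z_{x',y'}}=\kappa\,\sigma(f)\sigma(g)D(f,g)$ for suitable $\kappa$ and $\sigma$. Another pair in the same orbit changes $\Phi Z_{x,y}$ at most by $\Pi$, which only affects $\sigma$. Encircling $\Phi Z_{x',y'}$ by $\Phi Z_{x,y}$ is a scalar operator. Each of the $s(g)$ summands therefore contributes the same share of its trace, which is (A1).

\textit{Axiom (A2).} As $\Sigma x=\Sigma y$, the twist of $Z_{x,y}$ is $\eta^{x\cdot x-y\cdot y}=\eta^{\sum_jq(x_j)-\sum_jq(y_j)}=\Frob(f)$.

\textit{Axiom (A3).} If $\one$ or $\Pi$ occurs in $L_x\otimes L_y^*$, then $x$ and $y$ are in the same $W\ltimes\Lambda$-orbit. Their sums agree, so they are in the same $W\ltimes MQ$-orbit. Hence $f$ is $\mu$-paired, and so principal.
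\end{proof}

\begin{Example}
Let $M\geq3$. The characters of $G(M,M,4)$ whose multipartitions have nonempty components $(2,2)$, or $(2),(1,1)$, or $(2,1),(1)$ belong to one family, of type $(M-1,M-1,1,1)$. It has an asymptotic category, but by Theorem~\ref{T:main}(c) no full one. For $M=5$ and type $(3,2,3,2)$, the construction uses $\mathrm{S}(\mathrm{GL}_3\times\mathrm{GL}_3)$ and gives a category that is not pointed. For $M=4$ and type $(1,3,2,2)$, the fermion cannot be avoided.
\end{Example}

\section{The classification}

\subsection{Diagonal blocks and cup diagrams}

In this subsection and the next, $r\geq3$ and $(\A,\Pi)$ is an asymptotic supercategory for $\fam$. Put $X_f=\bigoplus_sX_{f,s}$, and let $o\in\Psi$ be a symbol labeling the unit object.

\begin{Lemma}\label{L:unit}
The symbol $o$ is nondegenerate, and $D(o_i,J)\neq0$ for all $i$ and all $J$ of size $n_i$. The functions $x_f(g)=D(f,g)/D(o,g)$, for $f,g\in\T$, satisfy:
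\begin{enumerate}
\item $x_f(g+1)=\zeta^{\Sigma f-\Sigma o}x_f(g)$, and the $x_f$ with $f\in\Psi$ form a basis of the shift-invariant functions on $\T$.
\item $\chi_{X_{g,t}}(X_f)=\pm x_f(g)$ for $f,g\in\Psi$, with a sign depending only on $f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The sums of the subsets of $\Z/M\Z$ of size $n_i$ take all values modulo $M$. Suppose that $o_2$ is invariant under adding $M/s$, with $s>1$. Shifting the rows of the minor gives $\zeta^{(M/s)\Sigma J}D(o_2,J)=\pm D(o_2,J)$, with a sign independent of $J$. So $D(o_2,g_2)=0$ for some $g_2$. Let $g_1$ be an interval, and use $g_3$ to complete these to a symbol $g\in\Psi$. Then $g$ is nondegenerate, and (A1) says that the simple object $X_g$ has dimension zero. This is impossible, so $s(o)=1$.

Now (A1) gives $\dim X_{g,t}=\pm\kappa\,\sigma(g)D(o,g)/s(g)$, with a fixed sign. Every subset of size $n_i$ is the $i$th entry of some $g\in\Psi$, so we get the nonvanishing and (b). The transformation rule in (a) follows by shifting columns. The rest of (a) holds because $(D(f,g))_{f,g\in\T}$ is invertible.
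\end{proof}

The main obstruction is the following statement, in which no categories appear.

\begin{Proposition}\label{P:key}
Let $o\in\T$ be such that no minor $D(o_i,J)$ vanishes. Let $\pi$ be a probability measure on the principal symbols, with expectation $\E$, and put $v_f=\E[x_f]$ for $f\in\T$. Assume that all $v_f$ are integers, and that $v_f\neq0$ implies $\pi(f)>0$. Then there is a matching $\mu$ such that the support of $\pi$ is the set of $\mu$-paired symbols, and $v_f=\pm1$ for each of them.
\end{Proposition}

\begin{proof}
See Section~\ref{Pf:key}.
\end{proof}

For $Z\in\cZ(\A,\Pi)$, let $m_a(Z)=\dim\Hom(FZ,\one_a)$ if $\Pi=\one$. If $\Pi$ is a fermion, subtract $\dim\Hom(F(\Pi\otimes Z),\one_a)$ from this number.

\begin{Theorem}\label{T:cup}
For each simple summand $\one_a$ of $\one$ there is a matching $\mu_a$ with the following property. If $f\in\Psi$ is $\mu_a$-paired, then $m_a(X_f)=\pm1$. Otherwise, $\one_a$ occurs neither in $FX_f$ nor in $F(\Pi\otimes X_f)$. In particular, $o$ is $\mu_a$-paired and $\fam$ is self-dual.
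\end{Theorem}

\begin{proof}
If $\Pi$ is a fermion, then $1-\chi_Y(\Pi)$ equals $2$ for simple $Y$ in $\cZ(\A,\Pi)$ and $0$ for all other simple $Y$. In either case, Lemma~\ref{L:modules}(c) gives
\[
m_a(Z)=\sum_Yt'_Y\dim\Hom(FY,\one_a)\,\chi_Y(Z),\qquad t'_Y>0,
\]
where $Y$ runs over the simple objects of $\cZ(\A,\Pi)$. Here $\chi_Y(Z)=\chi_{\Pi\otimes Y}(Z)$. Spread the coefficient of $\chi_Y$ evenly over the shift orbit that labels $Y$, and sum over $Y$. This defines a shift-invariant measure $\pi$, which by (A3) lives on the principal symbols. Its total mass is $m_a(\one)=1$, because the components of a fermion have dimension $-1$ and so differ from the $\one_a$.

By Lemma~\ref{L:unit}, $\E[x_f]$ equals $\pm m_a(X_f)$ for $f\in\Psi$ and vanishes for $f\notin\Psi$. By construction, $\pi(f)>0$ exactly when $\one_a$ occurs in $FX_f$ or in $F(\Pi\otimes X_f)$. So Proposition~\ref{P:key} applies.
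\end{proof}

\begin{Corollary}\label{C:fusion}
Let $\Pi=\one$. Then $\A_{aa}$ admits a braiding, and its fusion rules depend only on $o$ and $\mu_a$. If the $o_i$ are intervals, they are the fusion rules of the category $\B_0$ of Section~\ref{S:construction}.
\end{Corollary}

\begin{proof}
Let $I$ contain one index from each pair of $\mu_a$, and let $\Psi_I$ consist of the $f\in\Psi$ with $f_i=o_i$ for $i\notin I$. By the proof of Lemma~\ref{L:unit}, no $o_i$ is fixed by a nontrivial shift. So these symbols are nondegenerate and lie in distinct orbits. The $x_f$ with $f\in\Psi_I$ form a basis of the algebra of shift-invariant functions of $(g_i)_{i\in I}$. Since $S$ is invertible, the corresponding $X_f$ span a fusion subcategory of $\cZ(\A)$. Its fusion coefficients are the absolute values of the structure constants of this basis.

The only $\mu_a$-paired symbol in $\Psi_I$ is $o$, so the subcategory maps fully faithfully to $\A_{aa}$. Its rank is the number of orbits of $\mu_a$-paired symbols. The rank of $\A_{aa}$ is $\sum_Y(\dim\Hom(FY,\one_a))^2$ by Lemma~\ref{L:modules}(a), and by Theorem~\ref{T:cup} this is the same number. So the two categories are equivalent.
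\end{proof}

\begin{Example}\label{E:Golay}
Let $M=3$ and take the type $(1,\dots,1)$ with $r=36$, which is not self-dual. Writing $\iota$ for the all-one vector of $\mathbb F_3^{36}$, we have $\fam=\iota^\perp/\langle\iota\rangle$, $D(f,g)=\zeta^{f\cdot g}$ and $\Frob(f)=\zeta^{-f\cdot f}$. These are the modular data of a pointed modular category. Three copies of the extended ternary Golay code, with signs adjusted to contain $\iota$, give a Lagrangian subgroup. So this category is the center of a pointed fusion category \cite{DGNO}, which satisfies (A1) and (A2). Hence (A3) cannot be dropped.
\end{Example}

\subsection{The parity condition}

\begin{Proposition}\label{P:parity}
If $\Pi=\one$ and $M$ is even, then all $n_i$ have the same parity.
\end{Proposition}

\begin{proof}
As $S$ is invertible, the Frobenius--Perron dimension on $\cZ(\A)$ is one of the characters $\chi_{X_{g,t}}$. For this $g$, all $x_f(g)$ with $f\in\Psi$ are real and nonzero. In particular, no minor $D(J,g_i)$ vanishes. Moreover $x_f(-g)=\overline{x_f(g)}=x_f(g)$, so $-g$ and $g$ are in the same orbit by Lemma~\ref{L:unit}(a). That is, one reflection $u\mapsto b-u$ of $\Z/M\Z$ preserves every $g_i$.

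If $b$ is odd, the reflection has no fixed points, and all $n_i$ are even. If $b$ is even, it has two fixed points. Suppose then that some $n_i$ is even, so that $g_i$ contains both fixed points or neither. Since $2\leq n_i\leq M-2$, there is a reflection-invariant set $J$ of size $n_i$ of the opposite kind. Translate $g_i$ and $J$ so that $b=0$; this does not affect the nonvanishing of the minors. The submatrix of $\cS$ on $J\times g_i$ now intertwines the permutation actions of $u\mapsto-u$ on $\C^{g_i}$ and $\C^J$. These have different traces, so $D(J,g_i)=0$, a contradiction. Hence all $n_i$ are odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(a) and (b)]
For $r=2$ both conditions hold automatically. For $r\geq3$ they are necessary by Theorem~\ref{T:cup} and Proposition~\ref{P:parity}. They are sufficient by Theorem~\ref{T:construction} and Lemma~\ref{L:Levi}(d). Indeed, if $M$ is odd, we can choose in each pair the index with $n_i$ odd.
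\end{proof}

\subsection{Full asymptotic categories}

Let $M\geq3$. When all $n_i$ lie in $\{1,M-1\}$, we encode a symbol by residues $(u_1,\dots,u_r)$, where $f_i$ is $\{u_i\}$ or $\{u_i\}^\co$. Such symbols are nondegenerate, and \eqref{Eq:deg} becomes
\begin{equation}\label{Eq:deg2}
\deg(f)=\gamma'\prod_{i<j,\ u_i=u_j}z_{ij}^{\pm1},
\end{equation}
with exponent $1$ if $n_i=n_j$ and $-1$ otherwise.

\begin{proof}[Proof of Theorem~\ref{T:main}(c)]
\textit{Existence for $r=2$.} Here $\ell=1$ and $\B$ is the Verlinde category of $\mathfrak{sl}_n$. By \eqref{Eq:deg}, $\deg(f)$ has the same value $m$ for all principal $f$, and $s(f)$ divides $m$. Let $\A$ be the category of matrices $(Y_{ij})_{0\leq i,j<m}$ with $Y_{ij}\in\B_{i-j}$. For $n=N$ and $m=N!$ this is the big asymptotic category of \cite{LTV}. Its center is $\cZ(\B_0)$, and $\Phi Z_{x,y}$ has the underlying object $L_x\otimes L_y^*$ in each diagonal entry. So (A1)--(A3) hold, and $\sum_s\dim E_{X_{f,s}}=m$ for every principal $f$.

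The $S$-matrix identifies $K(\B)$ with the functions on the set of simple objects, and the grading with the eigenspace decomposition for the action of $\Z/n\Z$ by $L_{\rho+Me_1}\otimes-$. Consider an orbit with stabilizer of order $s$. The functions of degree $i$ on it vanish unless $s\mid i$, and then they are the multiples of $\varphi^{i/s}$ for a fixed invertible function $\varphi$. So the orbit contributes $s$ copies of $\Mat_{m/s}(\C)$ to $K(\A)$. Via $Z_{x,x}$, these orbits correspond to the orbits of principal symbols with $s(f)=s$.

Counting simple modules now shows that $E_{X_{f,s}}\neq0$ for all principal $f$. To get the dimensions, go through the symbols in increasing order of $s(f)$. By induction, the modules of dimension greater than $m/s(f)$ belong to earlier symbols. The $s(f)$ dimensions for $f$ add up to $m$, so each equals $m/s(f)$.

\textit{Existence for the two alternating types.} Every orbit in $\Psi$ has a unique representative $(u_1,\dots,u_4)=(0,-\varepsilon a,-\varepsilon a-b,-b)$, with $a,b\in G=\Z/M\Z$. Here $\varepsilon=1$ if $n_1=1$, and $\varepsilon=-1$ otherwise. In these coordinates $\Frob=\zeta^{ab}$, and by \eqref{Eq:Jacobi} $D$ is $\zeta^{ab'+a'b}$ up to a scalar and signs. These are the modular data of $\cZ(\mathbf{Vec}_G)$. The principal symbols are those with $a=0$ or $b=0$. By \eqref{Eq:deg2} and \eqref{Eq:Ptolemy}, their degrees are
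\[
m_0\delta_{a,0}+m_1\delta_{b,0},\qquad m_0=\frac{\gamma'}{z_{12}z_{34}},\quad m_1=\frac{\gamma'}{z_{14}z_{23}}.
\]
In particular, $m_0$ and $m_1$ are positive integers.

Let $\mathbf T=\mathbf T_0\oplus\mathbf T_1$, with $\mathbf T_0=\mathbf{Vec}_G$, be a Tambara--Yamagami category \cite{TY} with its positive spherical structure. Take $m_0$ indices of parity $0$ and $m_1$ indices of parity $1$. Let $\A$ be the category of matrices whose $(i,j)$ entry lies in $\mathbf T_0$ if $i,j$ have equal parity, and in $\mathbf T_1$ otherwise. Its center is $\cZ(\mathbf{Vec}_G)$. The bimodule $\mathbf T_1$ exchanges $G$ and its dual group in this center \cite[Section 4]{GNN}. So $F(a,b)$ contains the unit of a block of parity $0$ exactly if $a=0$, and that of a block of parity $1$ exactly if $b=0$. This proves (A3) and (A4).

\textit{Necessity.} Let $(\A,\Pi)$ be full and $r\geq3$. By Theorem~\ref{T:cup}, $r\geq4$, and every principal symbol is $\mu_a$-paired for some $a$.

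First, let $i\neq j$ with $n_i+n_j=M$. There is a paired symbol $f$ in which $f_j=f_i^\co$ and no other entry equals $f_i$ or $f_j$, because there are at least three subsets of each relevant size. So $\mu_a(i)=j$ for some $a$, and hence $o_j=o_i^\co$. Three sets cannot be pairwise complementary. Thus $M/2$ occurs at most twice in the type.

Second, suppose that some $n_i$ is not in $\{1,M-1\}$. Take a pair of a matching $\mu_a$ containing $i$, and a second pair. Let $I$ and $J$ be disjoint sets whose sizes are the smaller sizes in these two pairs. Then $|I|\geq2$, and $|I|+|J|<M$ by the first step. Form $I'$ and $J'$ by exchanging one element of $I$ with one of $J$. Put $I',I^\co,J',J^\co$ in these four positions and complementary sets in all other pairs. The resulting symbol is principal. It is not paired for any matching, since $I$ is none of these four sets, so that $I^\co$ occurs more often than $I$. This is a contradiction.

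So all $n_i$ lie in $\{1,M-1\}$. By (A4) and Theorem~\ref{T:cup}, $\deg(f)$ is the number of $a$ for which $f$ is $\mu_a$-paired. Choose distinct $i,i'$ with $n_i=n_{i'}=1$ and distinct $j,j'$ with $n_j=n_{j'}=M-1$. Define $f^0,f^1,f^2$ by
\[
(u_i,u_{i'},u_j,u_{j'})=(0,0,0,0),\quad(0,1,0,1),\quad(0,1,1,0),
\]
with all other residues equal to $2$. A matching pairs $f^0$ if and only if it pairs $f^1$ or $f^2$, and it cannot pair both. Hence $\deg(f^0)=\deg(f^1)+\deg(f^2)$. By \eqref{Eq:deg2} this says
\[
z_{ii'}z_{jj'}=z_{ij'}z_{i'j}+z_{ij}z_{i'j'}.
\]
By \eqref{Eq:Ptolemy}, exactly one of $i,i'$ therefore lies between $j$ and $j'$. This cannot hold for every two among three indices. So $r=4$ and the type alternates.
\end{proof}

\section{Appendix: Two deferred proofs}\label{S:app}

\subsection{Proof of Lemma~\ref{L:Levi}}\label{Pf:Levi}

Let $\V_k$ be the Verlinde category of $\mathfrak{sl}_{n_k}$ at level $M-n_k$, which is $\mathbf{Vec}$ for $n_k=1$. We recall its data from \cite[Section 3.3]{BK} and \cite[Sections 2.2 and 2.3]{LTV}. It is graded by $\Z/n_k\Z$, and the degree is called the color. If $\rho_k$ is the Weyl vector, then
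\[
S_{\lambda,\lambda'}=\frac{\sum_w\mathrm{sgn}(w)\zeta^{(\lambda+\rho_k,w(\lambda'+\rho_k))}}{\sum_w\mathrm{sgn}(w)\zeta^{(\rho_k,w\rho_k)}},\qquad\theta_\lambda=\eta^{(\lambda,\lambda+2\rho_k)}.
\]
The object of highest weight $(M-n_k)\omega_1$ is invertible. Tensoring with it sends $\lambda+\rho_k=(x_1,\dots,x_{n_k})$ to $(x_{n_k}+M,x_1,\dots,x_{n_k-1})$, where weights are read modulo constant vectors.

\textit{Step 1: adjoining a pointed factor.} Let $d(x)\in\Z^\ell$ be the vector of block sums of $x$, and put
\[
\beta(d,d')=\sum_k\frac{d_kd'_k}{n_k}-\frac{\Sigma d\,\Sigma d'}n.
\]
Then $(x,y)$ is the sum of $\beta(d(x),d(y))$ and of the $\mathfrak{sl}_{n_k}$-forms of the blocks. Let $H=2Mn\,n_1\cdots n_\ell$. Let $\mathbf P$ be the category of $(\Z/H\Z)^\ell$-graded vector spaces, with braiding $\eta^{\beta(d,d')}$ and with the pivotal structure $\dim(d)=\zeta^{\beta(d,d(\rho))}$. Both are well defined modulo $H$. Let
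\[
\mathbf D\subset\V_1\boxtimes\dots\boxtimes\V_\ell\boxtimes\mathbf P
\]
be the fusion subcategory spanned by the simple objects whose $k$th color is $d_k\bmod n_k$ for all $k$.

Put $Q_0=\ker d$. For regular $x$, a unique $w\in W\ltimes MQ_0$ moves every block of $x$ into the alcove $x_1>\dots>x_{n_k}>x_1-M$. Let $\epsilon(x)$ be the sign of its component in $W$. Let $L_x$ be the simple object of $\mathbf D$ whose highest weights are the blocks of $wx-\rho$ and whose last factor is $d(x)-d(\rho)$. Every simple object arises in this way. We have $L_x\cong L_y$ exactly when $x$ and $y$ differ by $W\ltimes MQ_0$ and by adding multiples of $H/n_k$ to all entries of the $k$th block. These last translations lie in $\Lambda$.

Multiplying the formulas for the factors gives (b) for $\mathbf D$, including the statement about $\mathbf D^{\mathrm{rev}}$. The rule for tensoring with $(M-n_k)\omega_1$ shows that, for $\nu\in M\Z^n+\Z\iota$, the object $U_\nu=L_{\rho+\nu}$ is invertible and $U_\nu\otimes L_x\cong L_{x+\nu}$.

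\textit{Step 2: removing transparent objects.} Let $\nu=M\nu'+t\iota\in\Lambda$ with $\nu'\in Q$, and put $m_k=d_k(\nu')$. Then $U_\nu$ has twist $1$ and tensoring with it preserves all twists. So it is transparent. By (b),
\[
\dim U_\nu=\epsilon(\rho+\nu)=\prod_k(-1)^{(n_k-1)m_k}.
\]
Since $\sum m_k=0$, this is $1$ when the $n_k$ have the same parity.

The group of these objects acts freely on the simple objects. Indeed, if $U_\nu$ fixes one, then $H$ divides each $d_k(\nu)=Mm_k+tn_k$. Summing over $k$ gives $H\mid tn$, so $M\mid t$. It follows that $n_k\mid m_k$ for all $k$, and hence $U_\nu\cong\one$.

Let $\B$ be the de-equivariantization of $\mathbf D$ by the $U_\nu$ of dimension $1$. By (F1), the $L_x$ remain simple. The $U_\nu$ of dimension $-1$, if there are any, become a single fermion $\Pi$. The grading descends, and it is faithful because $\rho+e_1$ is regular. For $\ell=1$ we have $\beta=0$, and the construction returns $\V_1$. This proves (a)--(d).

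\textit{Step 3: the symmetric center.} The pairing $\zeta^{(x,y)}$ on the finite group $\Z^n/\Lambda$ is nondegenerate, because $\Z^n/\Z\iota$ and $Q$ are dual lattices. A regular point of this group has trivial stabilizer in $W$, and every other point is fixed by a reflection. So $\Delta$, indexed by the regular orbits, is the matrix of the Fourier transform on the $W$-anti-invariant functions. It is therefore invertible. The row of $S$ belonging to a transparent simple object is proportional to the row of the unit. Hence the only such objects are $\one$ and $\Pi$. \qed

\subsection{Proof of Proposition~\ref{P:key}}\label{Pf:key}

Consider the $\mathrm{GL}_M$-module $\Lambda^{n_1}\C^M\otimes\dots\otimes\Lambda^{n_r}\C^M$, with its standard basis $(e_f)_{f\in\T}$. The element $\cS$ acts on it by the matrix $D(f,g)$. Write $E_{u,u'}$ for the matrix units. Note that $v_o=1$, so $\pi(o)>0$ and $o$ is principal.

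\textit{Step 1: the vector $v=\sum_fv_fe_f$ is $\mathfrak{sl}_M$-invariant.} We have $v=\cS\hat v$, where $\hat v=\sum_g\pi(g)D(o,g)^{-1}e_g$. Both vectors are supported on principal symbols, so both are killed by the diagonal subalgebra $\mathfrak h\subset\mathfrak{sl}_M$. In particular $\hat v$ is killed by $\xi=\mathrm{diag}(\zeta^u)$, and so $v$ is killed by $\cS\xi\cS^{-1}=\sum_uE_{u,u+1}$.

The annihilator of $v$ is a Lie algebra containing $\mathfrak h$. It therefore contains each of the root vectors $E_{u,u+1}$, for $u\in\Z/M\Z$, and these generate $\mathfrak{sl}_M$. Thus $v$ is invariant. It follows that $\hat v=\cS^{-1}v$ is a multiple of $v$, so $v$ and $\pi$ have the same support.

\textit{Step 2: functions of norm one.} For $|J|=n_i$, put $w_{i,J}(g)=D(J,g_i)/D(o_i,g_i)$, so that $x_f=\prod_iw_{i,f_i}$. We claim that $\E|w_{i,J}|^2=1$. Expand the function $|w_{i,J}|^2$ of $g_i$ as $\sum_{J'}\lambda_{J'}w_{i,J'}$. Orthogonality of the rows of $D$ gives
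\[
\lambda_{o_i}=\frac{\sum_{g_i}|D(J,g_i)|^2}{\sum_{g_i}|D(o_i,g_i)|^2}=1.
\]
For $J'\neq o_i$, the symbol obtained from $o$ by replacing $o_i$ with $J'$ is not principal. So $\E[w_{i,J'}]=0$, which proves the claim.

\textit{Step 3: moves and their partners.} Fix $i$ and write $O=o_i$. A \emph{move} is a pair $p=(u,u')\in O\times O^\co$. Put $O^p=O-u+u'$. If $u'\in o_j$ and $u\notin o_j$, let $f(p,j)$ be the symbol obtained from $o$ by replacing $o_i$ with $O^p$ and $o_j$ with $o_j-u'+u$. Call $j$ a \emph{partner} of $p$ if $f(p,j)$ is defined and $v_{f(p,j)}\neq0$.

Every move has a partner. To see this, take the symbol obtained from $o$ by replacing only $o_i$ with $O^p$. Its coefficient in $E_{u',u}v=0$ is $\pm v_o+\sum_j\pm v_{f(p,j)}$.

Suppose that $p=(u,u')$ has the partner $j$, that $p'=(t,t')$ has the partner $k$, and that $j\neq k$. Then $v_{f(p',k)}=\E[w_{i,O^{p'}}w_{k,J}]$, with $J=o_k-t'+t$, is a nonzero integer. By Step 2, equality holds in the Cauchy--Schwarz inequality. So $w_{i,O^{p'}}$ is a constant multiple of $\overline{w_{k,J}}$ on the support of $\pi$. The symbols $o$ and $f(p,j)$ lie in this support and have the same $k$th entry. Hence $w_{i,O^{p'}}$ takes the same value on them, that is,
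\[
D(O^{p'},O^p)\,D(O,O)-D(O^{p'},O)\,D(O,O^p)=0.
\]
Apply the Desnanot--Jacobi identity to the submatrix of $\cS$ with rows $O+t'$ and columns $O+u'$. It turns this equation into
\begin{equation}\label{Eq:vanish}
D(O-t,O-u)\,D(O+t',O+u')=0.
\end{equation}

\textit{Step 4: all moves have the same partner.} Let $B$ and $B'$ be the principal submatrices of $\cS$ on $O$ and on $O^\co$. They are symmetric, and they are invertible by the hypothesis and \eqref{Eq:Jacobi}. Define a graph on $O$, with loops allowed, by joining $u$ and $t$ if $(B^{-1})_{ut}\neq0$. If it were disconnected, then $B$ would be block diagonal. If it were bipartite, then $B$ would have zero diagonal. But $B$ has no zero entries. So any two vertices are joined by walks of every sufficiently large length. The same holds for the graph on $O^\co$ defined by $B'^{-1}$.

By Cramer's rule and \eqref{Eq:Jacobi}, the left side of \eqref{Eq:vanish} is nonzero whenever $u$ is adjacent to $t$ and $u'$ is adjacent to $t'$. In that case every partner of $p$ equals every partner of $p'$. Walking in both graphs simultaneously, we find that all moves have one and the same unique partner $\mu(i)$. By the definition of a partner, $o_{\mu(i)}$ contains $O^\co$ and is disjoint from $O$. So $o_{\mu(i)}=o_i^\co$. Reversing a move shows that $\mu(\mu(i))=i$. Hence $\mu$ is a matching.

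\textit{Step 5: the vector $v$ is a product of cups.} Let $P_i(g)=\sum_{u\in g_i}\zeta^u$. The product $P_i(g)D(o_i,g_i)$ is the sum of the determinants obtained by replacing one row $u$ by the row $u+1$. For $\overline{P_k}$, one row $t$ is replaced by the row $t-1$ instead. So, for $k\neq i$, the number $\E[P_i\overline{P_k}]$ is a signed sum of coefficients $v_f$, where $f$ arises from $o$ by these two changes. Such an $f$ is principal only if $t=u+1$, and then $f=f((u,u+1),k)$. By Step 4, $\E[P_i\overline{P_k}]=0$ unless $k\in\{i,\mu(i)\}$.

On principal symbols, $\sum_kP_k=0$. Therefore
\[
\E|P_i+P_{\mu(i)}|^2=-\sum_{k\neq i,\mu(i)}\E\big[(P_i+P_{\mu(i)})\overline{P_k}\big]=0,
\]
and $P_i+P_{\mu(i)}$ vanishes on the support of $v$. In other words, $\xi$ kills $v$ when it acts on the tensor factors $i$ and $\mu(i)$ only. Since $v$ is invariant, the elements of $\mathfrak{sl}_M$ with this property form an ideal. It is nonzero, so it is all of $\mathfrak{sl}_M$.

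Thus $v$ lies in the tensor product, over the pairs of $\mu$, of the spaces $(\Lambda^{n_i}\C^M\otimes\Lambda^{M-n_i}\C^M)^{\mathfrak{sl}_M}$. Each of these is a line, spanned by a vector $\sum_J\pm e_J\otimes e_{J^\co}$. Together with $v_o=1$ and Step 1, this proves the proposition. \qed

\end{document}
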